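\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exactly Transparent Transport through Interacting Atoms in a Triple-well Superlattice, and Its Optimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single control sequence can carry an atom across a triple well with unit efficiency and no collisional phase, whichever of $n$ configurations of a second species occupies the middle well. The middle-well population can be kept arbitrarily small. Within the three-mode model we find the exact trade-off between tunneling strength and interspecies overlap for any prescribed collisional phases, together with pulses that attain it. We also derive a speed limit proportional to $\sqrt n$. For a middle well that may be empty or occupied, a closed-form protocol comes within a factor $\pi^2/4$ of this limit. In the continuous three-harmonic lattice, we show that transfer error, leakage and collisional phase vanish together as the lattice is deepened.
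\end{abstract}
\maketitle

\section{Introduction}

Moving one atomic species past another is a basic operation for a register of ultracold atoms. In a superlattice every cell receives the same controls, so the operation has to succeed whatever a given cell contains. Gajdacz, Opatrn\'y and Das \cite{GOD} approached this problem with spatial adiabatic passage \cite{SAP}, in which an atom crosses a triple well while barely occupying its center. Their simulations used one parameter path to move an atom A across a middle well with or without an atom B. The efficiencies were $90.8\%$ and $91.3\%$, and $6.3\%$ and $7.5\%$ of the population leaked out of the cell. The phase imprinted by the collision was not controlled.

Spatial adiabatic passage has since been observed with a single species \cite{Experiments}, and three-level transfer has been made exact or optimal in several senses \cite{Control}. The closest scheme to ours is the pulse train of Rangelov and Vitanov \cite{RV}, which gives complete transfer with a small middle-state population. These solutions are designed for one energy of the middle state, whereas a second species makes that energy differ from cell to cell. Here we treat all of these energies at once. We obtain (i) exact transfer with prescribed phases for any finite set of interaction energies, (ii) the least possible cost of doing so, (iii) a speed limit and protocols that come close to it, and (iv) arbitrarily small errors in the continuous lattice of Ref.~\cite{GOD}. To our knowledge these results are new for two or more interaction energies.

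Several of our tools come from other areas of quantum control. Hyperbolic-secant pulses return a two-level system to its initial state at every detuning \cite{Sech}, and have been used to build reflections and selective pulses \cite{Solitons}. For one resonant two-level system they minimize the integrated excited population at fixed pulse energy \cite{GG}. Following the overlaps between different evolutions is the adversary method of quantum query complexity, which characterizes integrated populations exactly when other operations are free \cite{BY}. In our problem those operations are the resource being counted. The algebra is that of boundary Nevanlinna--Pick interpolation \cite{Pick}, although we derive everything we need from it.

Section~\ref{sec-model} defines the model and states the results. They are derived in Sec.~\ref{sec-analysis} and related to experimental scales in Sec.~\ref{sec-par}. Section~\ref{sec-concl} discusses their limits. The continuous lattice is treated in Appendix~\ref{app}.

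\section{Model and Results}
\label{sec-model}

We set $\hbar=1$ and rescale the cell length to $2\pi$. As in Ref.~\cite{GOD}, the tightly trapped species B acts on A as a static potential:
\begin{multline}
H=-h^2\partial_y^2+V(y,t)\\
+h^{3/2}\sum_j g_{k(j)}\,\rho\Big(\frac{y-2\pi j}{\sqrt h}\Big).
\label{full}
\end{multline}
The five controls are the coefficients of $\cos y$, $\sin y$, $\cos2y$, $\sin 2y$ and $\cos3y$ in $V$. The energy unit is $4E_R/9h^2$, where $E_R$ is the recoil energy, so small $h$ means a deep lattice. The density of B is $\rho(\xi)=\sqrt{\kappa/\pi}\,e^{-\kappa\xi^2}$. The powers of $h$ correspond to a fixed contact coupling and a fixed ratio of the two trap depths.

The label $k(j)\in\{0,\dots,n-1\}$ gives the configuration of B in cell $j$, such as its atom number or internal state. The $g_k$ are known and distinct, but the arrangement $k(j)$ is unknown. Reference~\cite{GOD} treats $n=2$.

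Keeping one localized state in each well $L,M,R$ of a cell gives the three-mode model
\begin{equation}
i\dot c_k=v\,m_k,\qquad i\dot m_k=v^\dagger c_k+(U_k-\Delta)m_k .
\label{three}
\end{equation}
The state $\psi_k=(c_k,m_k)$ consists of the two outer amplitudes $c_k$ and the middle amplitude $m_k$. The $U_k$ are distinct interaction energies. When the outer wells are level, a choice of signs for the basis gives $v=(J_L,-J_R)^T$, with tunneling rates $J_{L,R}\ge0$. Shifts of the outer levels are absorbed in the phases of the components of $v$.

A \emph{protocol} is a choice of $v(t)$ and $\Delta(t)$ on $[0,T]$, common to all $k$, with $\psi_k(0)=|L\rangle$. We measure the overlap of the species by the dwell times $\tau_k$, and the tunneling resource by the action $S$:
\begin{equation}
\tau_k=\int_0^T|m_k|^2dt,\qquad S=\int_0^T|v|^2dt .
\end{equation}
A protocol is \emph{transparent with error $\epsilon$} if $\|\psi_k(T)-e^{i\phi}|R\rangle\|\le\epsilon$ for all $k$, with a single phase $\phi$. At $\epsilon=0$ the passage leaves even a superposition of B configurations undisturbed. Results 1--3 concern Eq.~(\ref{three}), and Result 4 concerns Eq.~(\ref{full}).

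\subsection{Prescribed Collisional Phases}

Suppose we want the transfer $|L\rangle\to e^{i\phi_k}|R\rangle$ with dwell times at most $\tau_k$. Define the $n\times n$ matrix
\begin{equation}
\mathsf G_{kk}=\tau_k,\qquad
\mathsf G_{jk}=\frac{e^{i(\phi_k-\phi_j)}-1}{i(U_j-U_k)}\quad(j\ne k),
\label{G}
\end{equation}
and let $\mathsf D$ be the $2\times n$ matrix with columns $(-1,e^{i\phi_k})^T$.

\emph{Result 1.} The transfer requires $\mathsf G\ge0$. If $\mathsf G>0$, the least action that achieves it is
\begin{equation}
S_*={\rm tr}\big(\mathsf D\mathsf G^{-1}\mathsf D^\dagger\big).
\label{Sstar}
\end{equation}
It is attained by a train of at most $n$ sech pulses.

Sech trains are understood in the limit of well separated pulses. Cutting them to finite length causes an exponentially small error.

For example, take energies $(0,U)$ with $U>0$, phases $(0,-\phi)$ and equal dwell times $\tau$. Then
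\begin{equation}
S_*=\frac{4(\tau-U^{-1}\sin\phi)}{\tau^2-4U^{-2}\sin^2(\phi/2)} .
\end{equation}
A passage that also performs a conditional $\pi$ phase gate is thus possible for every $\tau>2/U$ and for no $\tau<2/U$.

\subsection{Transparent Passage}

For an integer $N\ge1$ and $r=1,\dots,N$, define
\begin{gather}
p_N=\sin^2\frac{\pi}{4N},\qquad \vartheta_r=\frac{(2r-1)\pi}{4N},\nonumber\\
e_r=(\sin\vartheta_r,-\cos\vartheta_r)^T .
\end{gather}

\emph{Result 2.} Every exactly transparent protocol obeys
\begin{equation}
S\ge2\sum_k\frac1{\tau_k}.
\label{sum}
\end{equation}
Conversely, for any positive $\tau_k$ and any $N$, there is an exactly transparent train of $nN$ sech pulses with these dwell times. It keeps the outer wells level and the middle-well population at most $p_N$, and has
\begin{equation}
S=4N^2p_N\sum_k\frac1{\tau_k}.
\label{SN}
\end{equation}

For $N=1$ this equals the bound. For every $N$ it exceeds the bound by less than a factor $\pi^2/8\simeq1.23$. Neither expression depends on the strength of the interaction.

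\subsection{Speed Limit}

\emph{Result 3.} An exactly transparent protocol with $|v|\le J$ and middle-well population at most $p$ needs a time
\begin{equation}
T\ge T_*=\frac1J\sqrt{\frac{2n}{p}} .
\label{qsl}
\end{equation}
The following two protocols have $T\le(\pi^2/4)T_*$, with $p=p_N$.

(a) For energies $(0,U)$, choose an integer $\ell\ge1$ and set
\begin{equation}
J=\frac{U}{2\ell}\sqrt{1-\frac1{4\ell^2}},\quad t_p=\frac{2\pi\ell}{U},\quad \Delta_1=\frac{U}{2\ell^2}.
\label{rect}
\end{equation}
For $r=1,\dots,N$, hold $v=Je_r$ for a time $t_p$ with $\Delta=\Delta_1$, and for another $t_p$ with $\Delta=U-\Delta_1$. This protocol is exactly transparent and takes a finite time $T<2\pi N/J$.

(b) For $U_k=kU$ and $n\ge2$ a power of two, there is an explicit protocol with $T=\pi N\sqrt{2n}/J$. Its error is at most $\epsilon=17(1+\ln n)J/U$, and its middle-well population is at most $(\sqrt{p_N}+\epsilon)^2$.

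Case (b) describes an unknown number of B atoms. Rounding any other $n$ up to a power of two costs less than a factor $\sqrt2$ in time. For strong interactions, the shortest passage through up to $n-1$ atoms therefore scales as $\sqrt{n/p}/J$.

\subsection{Continuous Lattice}

\emph{Result 4.} Fix $N$, the couplings $g_k$, a width parameter $\kappa\ge1/\sqrt2$ and a tolerance $\epsilon>0$. For all sufficiently small $h$, there is a sequence of $nN$ static settings of the five lattice controls with the following property. In every cell and for every arrangement $k(j)$, Eq.~(\ref{full}) takes the harmonic ground state of the left well to that of the right well with norm error at most $\epsilon$, up to a phase independent of the arrangement. The middle-well population never exceeds $p_N+\epsilon$.

This error includes leakage to other cells and vibrational excitation of A. The condition on $\kappa$ says that B is at least as well localized as A would be in the middle well.

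\section{Analysis and Implementation}
\label{sec-analysis}

\subsection{Lower Bounds}

Two configurations differ only in the energy of the middle well. Equation~(\ref{three}) therefore gives, for any protocol,
\begin{align}
\langle\psi_j|\psi_k\rangle\Big|_0^T&=i(U_j-U_k)\,\tilde{\mathsf G}_{jk},\label{gram}\\
c_k(T)-c_k(0)&=-i\int_0^Tv\,m_k\,dt,\label{disp}
\end{align}
where $\tilde{\mathsf G}_{jk}=\int m_j^*m_k\,dt$ is a positive semidefinite matrix.

Let $\tilde{\mathsf D}$ have the columns (\ref{disp}), and let $y_a$ be its row $a=L,R$. Take any positive definite $\mathsf G'\ge\tilde{\mathsf G}$. For every vector $z$, the Cauchy--Schwarz inequality gives
\[
|y_az|^2\le (z^\dagger\mathsf G'z)\int|v_a|^2dt .
\]
Choosing $z=\mathsf G'^{-1}y_a^\dagger$ and summing over $a$ yields
\begin{equation}
S\ge{\rm tr}\big(\tilde{\mathsf D}\mathsf G'^{-1}\tilde{\mathsf D}^\dagger\big).
\label{bessel}
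\end{equation}

For the transfer in Result 1 we have $\tilde{\mathsf D}=\mathsf D$. By Eq.~(\ref{gram}), $\tilde{\mathsf G}$ and $\mathsf G$ agree off the diagonal, so $\mathsf G\ge\tilde{\mathsf G}\ge0$ and $S\ge S_*$. Since Eq.~(\ref{bessel}) also holds for imperfect protocols, the bound extends by continuity to limits of finite protocols.

For equal phases $\mathsf G$ is diagonal, which gives Eq.~(\ref{sum}). Transparency forces the middle-well amplitudes of different configurations to be orthogonal functions of time, so each one needs its own share of the action. Inserting $S\le J^2T$ and $\tau_k\le pT$ gives Eq.~(\ref{qsl}).

These bounds are stable. With error $\epsilon\le1$, each column of $\tilde{\mathsf D}$ has length at least $\sqrt2-\epsilon$, and $|\tilde{\mathsf G}_{jk}|\le2\epsilon/|U_j-U_k|$ for $j\ne k$. Put $R_k=\sum_{j\ne k}|U_j-U_k|^{-1}$. Diagonal dominance allows $\mathsf G'={\rm diag}(\tau_k+2\epsilon R_k)$, so
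\begin{equation}
S\ge\sum_k\frac{(\sqrt2-\epsilon)^2}{\tau_k+2\epsilon R_k}.
\end{equation}
In particular, Eq.~(\ref{qsl}) is recovered for approximate protocols such as that of Result 3(b) when $U/J\to\infty$.

\subsection{Optimal Pulses}
\label{sec-opt}

Take a nonzero two-component vector $w$ and a constant $\Delta$, and put
\begin{gather}
\gamma=|w|^2/2,\qquad \zeta=\Delta+i\gamma,\nonumber\\
v(t)=wf(t),\qquad f(t)=\sqrt{\gamma/2}\;{\rm sech}\,\gamma t ,
\end{gather}
so that $\int f^2dt=1$. Substitution in Eq.~(\ref{three}) shows that, for interaction energy $U$ and $c(-\infty)=a$,
\begin{gather}
m=\mu f(t),\qquad c=a-\tfrac i2w\mu(1+\tanh\gamma t),\nonumber\\
\mu=-\frac{w^\dagger a}{U-\zeta}.
\label{one}
\end{gather}
The pulse has action $|w|^2$ and dwell time $|\mu|^2$. It leaves the middle well empty and maps $a$ to $a-iw\mu$. Restricting it to $|t|\le t_0$ changes the final state by at most $\int_{|t|>t_0}|v|\,dt\le4e^{-\gamma t_0}$.

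Now apply $n$ pulses $(w_l,\zeta_l)$ in succession. Pulse $l$ receives the state $a-i\sum_{l'<l}w_{l'}\mu_{l'}$. Let $\mathsf W$ have columns $w_l$, and collect the $\mu_l$ in a vector $\mu$. Equation~(\ref{one}) becomes
\begin{equation}
(U-\mathsf Z)\mu=-\mathsf W^\dagger a ,
\label{train}
\end{equation}
where $\mathsf Z$ is lower triangular, with $\mathsf Z_{ll}=\zeta_l$ and $\mathsf Z_{ll'}=iw_l^\dagger w_{l'}$ for $l'<l$. The output is $a-i\mathsf W\mu$, the dwell time is $|\mu|^2$, and the action is ${\rm tr}\,\mathsf W\mathsf W^\dagger$. A lower triangular matrix has this form precisely when
\begin{equation}
\mathsf Z-\mathsf Z^\dagger=i\mathsf W^\dagger\mathsf W .
\label{diss}
\end{equation}

We solve the design problem for arbitrary unit inputs $a_k$ and outputs $b_k$ in the outer wells. Let these be the columns of $\mathsf A$ and $\mathsf B$, and put $\mathsf D=\mathsf B-\mathsf A$ and $\mathsf U={\rm diag}(U_k)$. Suppose that $\mathsf G>0$ has diagonal entries $\tau_k$ and satisfies
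\begin{equation}
\mathsf{GU}-\mathsf{UG}=i(\mathsf B^\dagger\mathsf B-\mathsf A^\dagger\mathsf A).
\label{comm}
\end{equation}
The matrix (\ref{G}) is a special case. Choose a square matrix $\mathsf M$ with $\mathsf M^\dagger\mathsf M=\mathsf G$, and define
\begin{equation}
\mathsf W=i\mathsf D\mathsf M^{-1},\qquad
\mathsf Z=(\mathsf{MU}+\mathsf W^\dagger\mathsf A)\mathsf M^{-1}.
\label{design}
\end{equation}
Using $\mathsf B=\mathsf A+\mathsf D$ in Eq.~(\ref{comm}), we find
\begin{align*}
\mathsf M^\dagger(\mathsf Z-\mathsf Z^\dagger)\mathsf M
&=\mathsf{GU}-\mathsf{UG}-i(\mathsf D^\dagger\mathsf A+\mathsf A^\dagger\mathsf D)\\
&=i\mathsf D^\dagger\mathsf D=i\mathsf M^\dagger\mathsf W^\dagger\mathsf W\mathsf M ,
\end{align*}
so Eq.~(\ref{diss}) holds. Replacing $\mathsf M$ by $\mathsf{QM}$, with $\mathsf Q$ unitary, replaces $\mathsf Z$ by $\mathsf{QZQ}^\dagger$. By Schur's theorem we may therefore take $\mathsf Z$ lower triangular, and it then describes a pulse train.

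By Eq.~(\ref{design}), column $k$ of $\mathsf M$ solves Eq.~(\ref{train}) for $U=U_k$ and $a=a_k$. The outputs are thus $\mathsf A-i\mathsf{WM}=\mathsf B$, the dwell times are $\mathsf G_{kk}$, and the action is ${\rm tr}(\mathsf{DG}^{-1}\mathsf D^\dagger)$. If some $w_l$ vanishes, index $l$ decouples and that pulse is omitted, which can only reduce the dwell times. This proves Result 1.

\subsection{Middle-well Population}
\label{sec-steps}

To limit the peak population we divide the transfer into steps, using the angles of Ref.~\cite{RV}. Put
\[
d_r=\Big(\cos\frac{r\pi}{2N},\ \sin\frac{r\pi}{2N}\Big)^T,
\]
so that $d_0=|L\rangle$ and $d_N=|R\rangle$. Then
\begin{equation}
e_r^\dagger d_{r-1}=\sqrt{p_N},\qquad d_r=d_{r-1}-2\sqrt{p_N}\,e_r .
\end{equation}
Step $r$ must therefore reverse the sign of the \emph{bright} amplitude $e_r^\dagger c$ in every configuration. As long as $v$ is parallel to $e_r$, the orthogonal component of $c$ is constant. That component has weight $1-p_N$, so $|m_k|^2\le p_N$ throughout.

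Apply Sec.~\ref{sec-opt} with $a_k=d_{r-1}$, $b_k=d_r$ and $\mathsf G={\rm diag}(\tau_k/N)$. All columns of $\mathsf W$ are parallel to $e_r$. Their phases only rephase the $\mu_l$ and can be dropped, so the outer wells stay level. Each step has action $4Np_N\sum_k\tau_k^{-1}$, which proves Eq.~(\ref{SN}) and Result 2.

The pulses are explicit. With $\mathsf M=\mathsf G^{1/2}$, Eq.~(\ref{design}) gives $\mathsf Z_{jk}=U_k\delta_{jk}+2iNp_N/\sqrt{\tau_j\tau_k}$. Its eigenvalues $\zeta_l=\Delta_l+i\gamma_l$ are the $n$ roots of
\begin{equation}
\sum_k\frac{2Np_N}{\tau_k(\zeta-U_k)}=-i ,
\end{equation}
and none is real. Step $r$ consists of the pulses $v=e_r\gamma_l\,{\rm sech}\,\gamma_lt$ at offsets $\Delta_l$.

\subsection{Time Evolution}

\emph{Empty or occupied well.} For constant $v=Je_r$ and $\delta=U_k-\Delta$, the bright and middle states form a two-level system with Rabi frequency $\Omega=\sqrt{\delta^2+4J^2}$. If $\Omega t_p=2\pi q$ with $q$ an integer, its propagator is $(-1)^qe^{-i\delta t_p/2}$ times the identity.

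For the parameters (\ref{rect}), $4J^2t_p^2=4\pi^2-\pi^2/\ell^2$, and the two halves of a step have
\begin{align*}
\text{empty:}&\quad \delta t_p=-\pi/\ell,\ \ -(2\pi\ell-\pi/\ell),\\
\text{occupied:}&\quad \delta t_p=2\pi\ell-\pi/\ell,\ \ \pi/\ell .
\end{align*}
In both cases one half has $q=1$ and the other has $q=\ell$. The product of the two propagators is $(-1)^{1+\ell}e^{\pm i\pi\ell}=-1$, as Sec.~\ref{sec-steps} requires. Since $Jt_p<\pi$ and $N\sqrt{p_N}\le\pi/4$,
\[
T=2Nt_p<\frac{2\pi N}{J}\le\frac{\pi^2}{4}\,\frac{2}{J\sqrt{p_N}} .
\]
This proves Result 3(a).

\emph{Unknown atom number.} Here we drive all $n$ resonances at once. When $n$ is a power of two, the Rudin--Shapiro signs $\sigma_k=\pm1$ satisfy $|\sum_{k<n}\sigma_kz^k|\le\sqrt{2n}$ for $|z|=1$. This is a standard way to limit the peak of a multitone signal \cite{RS}. In step $r$ we take $\Delta=0$ and
\begin{equation}
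v=J_0\,e_r\sum_k\sigma_ke^{ikUt},\qquad J_0=J/\sqrt{2n},
\end{equation}
for a time $\pi/J_0$. The phase common to both couplings amounts to a modulation of the middle-well depth.

After the substitution $m_k=e^{-ikUt}\tilde m_k$, the two-level Hamiltonian is $H_0+H_1(t)$. The constant part $H_0$ has coupling $\sigma_kJ_0$ and reverses the bright amplitude exactly. The oscillating part obeys
\[
\Big\|\int_0^tH_1\,dt'\Big\|\le\sum_{j\ne k}\frac{2J_0}{|j-k|U}\le F\equiv\frac{4J_0(1+\ln n)}{U}.
\]
Let $\mathcal U$ and $\mathcal U_0$ be the propagators with and without $H_1$. We integrate $\mathcal U^\dagger\mathcal U_0-1=i\int\mathcal U^\dagger H_1\mathcal U_0\,dt$ by parts, as in Ref.~\cite{Burgarth}. Using $J_0\le J/2$, we find throughout the step
\[
\|\mathcal U-\mathcal U_0\|\le F\Big[1+\frac{\pi(J+J_0)}{J_0}\Big]\le21(1+\ln n)\frac JU .
\]
This difference acts on a component of the ideal state of norm $\sqrt{p_N}$. Summing over the steps multiplies it by $N\sqrt{p_N}\le\pi/4$, which proves Result 3(b).

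\emph{Comparison with adiabatic passage.} Consider dark-state following in Eq.~(\ref{three}), with level outer wells, $\tan\theta=J_L/J_R$ and energies $(0,U)$. At every instant one configuration has $|\delta|\ge U/2$. It has an eigenstate within $2J^2/U$ of the dark state, with bright weight at least $1/2$. The non-adiabaticity factor of Ref.~\cite{GOD} is then at least $|\dot\theta|U/(2\sqrt2J^2)$. Keeping it below $\mathcal A$ while $\theta$ changes by $\pi/2$ requires
\begin{equation}
T\ge\frac{\pi U}{4\sqrt2\,\mathcal AJ^2}.
\end{equation}
This time grows linearly with $U$, whereas Result 3(a) takes less than $2\pi N/J$ however large $U/J$ is.

\subsection{Leakage}

Three harmonics suffice to isolate the cells. Consider
\begin{align}
V_0(y)&=(1-\cos y)\cos^2y\nonumber\\
&=\tfrac12-\tfrac34\cos y+\tfrac12\cos2y-\tfrac14\cos3y ,
\label{V0}
\end{align}
which has wells at $y=0,\pm\pi/2$. The integral of $\sqrt{V_0}$ is $(4-2\sqrt2)/3\simeq0.39$ across an inner barrier and $8/3$ across an outer one. Tunneling between cells is therefore exponentially slower than tunneling within them.

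Corrections of order $h$ to the first two harmonics supply the four controls we need: three level positions relative to a free energy zero, and the ratio $J_L/J_R$. In a deep lattice the interaction shifts greatly exceed $J$. Each configuration can then be addressed at its own tunneling resonance, as in interaction-blockade experiments \cite{Cheinet}. Appendix~\ref{app} proves Result 4 in this way.

\subsection{Noise Sensitivity}

A perturbation $\delta H(t)$ changes the final state by at most $\int\|\delta H\psi\|dt$, where $\psi$ is the unperturbed solution. Consider the protocol of Result 3(a), with errors of at most $\eta_M$ in $U_k-\Delta$ and at most $\eta_J$ in $|v|$. Both act only on a component of norm $\sqrt{p_N}$. For any time dependence of these errors,
\begin{equation}
\epsilon\le(\eta_M+\eta_J)\sqrt{p_N}\,T\le\frac{\pi^2}{2}\,\frac{\eta_M+\eta_J}{J}.
\end{equation}
This bound does not grow as the middle-well population is lowered. A mismatch $\eta_{LR}$ between the outer levels adds at most $\eta_{LR}T/2$. An error $\eta_\vartheta$ in the mixing angle adds at most $2\pi N\eta_\vartheta$. Unlike adiabatic passage, the protocol needs calibrated values of $U$ and $J$.

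\section{Physical Parameters and Feasibility}
\label{sec-par}

For $^{87}$Rb, Ref.~\cite{GOD} uses $\hbar/E_R=45\,\mu$s, a contact coupling $g_{1D}=0.30E_R\lambda$, and a B density of rms width $\sigma_B=0.035\lambda$, where $\lambda$ is the laser wavelength. If the density of A in the middle well is twice as wide, then
\[
U\simeq \frac{g_{1D}}{\sqrt{2\pi(\sigma_A^2+\sigma_B^2)}}\simeq1.5E_R .
\]

With $\ell=2$, Eq.~(\ref{rect}) gives $J=0.36E_R$. Four steps then take $3.0$ ms, with a middle-well population below $3.9\%$. Eight steps take $6.0$ ms and keep it below $1\%$. These times are comparable to the $2.5$--$4.5$ ms cycles of Ref.~\cite{GOD}. At such parameters the gain is exact transfer and the removal of the collisional phase. The gain in speed appears when $U\gg J$.

These figures are evaluations of the three-mode formulas. At the modest lattice depth of Ref.~\cite{GOD}, tunneling between cells and higher bands will correct them. Result 4 shows that all such errors can be removed by going deeper, at the price of slower tunneling. It does not give an efficiency at that particular depth.

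\section{Conclusion}
\label{sec-concl}

One species can cross another with unit efficiency, a small peak overlap and any chosen collisional phases, for any finite set of configurations of the second species. In the three-mode model Eq.~(\ref{Sstar}) gives the exact cost, and no protocol can improve on it. In the continuous lattice, leakage and middle-well population can be made small together using the same five controls as in Ref.~\cite{GOD}.

We have kept the assumption that B is static, and have not treated the repositioning of B between passages. The constant in the speed limit is fixed only to within $\pi^2/4$, and its attainability for general unevenly spaced $U_k$ remains open.

\appendix
\section{Reduction of the Continuous Lattice}
\label{app}

All estimates below refer to $h\to0$ at fixed $n$, $N$, $g_k$ and $\kappa$. They are uniform in the arrangement $k(j)$.

\subsection{Localized basis}

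Let $y_L=-\pi/2$, $y_M=0$ and $y_R=\pi/2$. Near these points $V_0\simeq\omega_a^2(y-y_a)^2$, with $\omega_{L}=\omega_R=1$ and $\omega_M=1/\sqrt2$. We use
\begin{equation}
V=V_0+h\Big[\sum_a\alpha_aq_a(y)+\beta\sin2y\Big],
\end{equation}
where $q_M=\cos y$ and $q_{R,L}=(1-\cos y\pm\sin y)/2$, so that $q_a(y_b)=\delta_{ab}$. This potential lies in the allowed family up to a constant, which contributes only a common phase. We restrict the parameters to $|\alpha_a+\omega_a|\le1/4$ and $|\beta|\le\beta_0$, with $\beta_0$ fixed below.

Call the points $y_a$ and their periodic images \emph{nodes}. Let $Q$ be the quadratic form of $H$, and let $H_D$ be $H$ with Dirichlet conditions at all nodes. For each node $a$, let $u_a$ solve $Hu_a=0$ between nodes, with $u_a(y_b)=\delta_{ab}$. It is supported on the two adjacent intervals. On an interval $[y_a,y_b]$ between neighboring nodes, let $Y_{ab}$ be the value at $y_b$ of the solution that vanishes at $y_a$ with unit slope.

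Write $d(y,y')=|\int_y^{y'}\sqrt{V_0}|$. We use the standard harmonic approximation and tunneling estimates for nondegenerate wells \cite{Semi}, in the following form:

(i) The bottom of the spectrum of $H_D$ is $h\min_a(3\omega_a+\alpha_a)+o(h)$. In particular $H_D\ge h$.

(ii) In the variable $\xi=(y-y_a)/\sqrt h$, $u_a$ and its derivative converge on each half-line, with uniformly exponential tails. The limit is the decaying solution of $u''=(\omega_a^2\xi^2+\alpha_a)u$ with $u(0)=1$. It is even, and it is the harmonic ground state when $\alpha_a=-\omega_a$.

(iii) We have $|u_a(y)|\le e^{-[d(y_a,y)-o(1)]/h}$ and $Y_{ab}=e^{[d(y_a,y_b)+o(1)]/h}$.

The interaction is $O(h^{3/2})$ in supremum norm and does not affect these statements.

Put $\hat u_a=u_a/\|u_a\|$. The matrices $\mathsf H_{ab}=Q(\hat u_a,\hat u_b)$ and $\mathsf O_{ab}=\langle\hat u_a|\hat u_b\rangle$ are exactly tridiagonal, and $\mathsf O=1+o(1)$. For neighboring nodes, integration by parts gives
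\begin{equation}
\mathsf H_{ab}=-\frac{h^2}{Y_{ab}\|u_a\|\|u_b\|}.
\label{hop}
\end{equation}
Define $J_L=-\mathsf H_{LM}$, $J_R=-\mathsf H_{MR}$ and $J^2=J_L^2+J_R^2$. On $[0,\pi/2]$,
\[
d(0,y)=\sqrt2\big[\cos\tfrac y2-\tfrac13\cos\tfrac{3y}2-\tfrac23\big].
\]
Hence $J=e^{-[d_0+o(1)]/h}$, with $d_0=(4-2\sqrt2)/3<0.391$. The element between cells has exponent $8/3$ and is $o(J)$.

Since $\kappa(\pi/4)^2>0.43$, the interaction is $o(J)$ at distances beyond $\pi/4$ from the middle nodes. We remove these tails from $H$. Over times $O(1/J)$ this changes the evolution by $o(1)$. The matrix elements within a cell then depend only on that cell's configuration.

\subsection{Tuning the parameters}

Fix $k$ and $r$. We seek parameters for which a cell in configuration $k$ has $\mathsf H_{aa}=0$ for $a=L,M,R$, and $J_L/J_R=\tan\vartheta_r$.

By (ii), $h^{-3/2}Q(u_a,u_a)$ tends to $u'(0^-)-u'(0^+)$. This is an increasing function of $\alpha_a$ that vanishes at $\alpha_a=-\omega_a$. Each $\mathsf H_{aa}$ therefore has opposite signs on the two faces $\alpha_a=-\omega_a\pm1/4$. The Poincar\'e--Miranda theorem gives a common zero $\alpha(\beta)$ for every $\beta$, and $\alpha_a(\beta)\to-\omega_a$.

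The function $u_a$ minimizes $Q$ at fixed nodal values. A change $\delta V$ thus changes $Q(u_a,u_a)$ by $\int\delta V u_a^2$ to first order. With (ii) this gives
\begin{align*}
\partial_{\alpha_b}Q(u_a,u_a)&=h\|u_a\|^2[\delta_{ab}+o(1)],\\
\partial_\beta Q(u_a,u_a)&=h\|u_a\|^2\,o(\sqrt h).
\end{align*}
The second estimate holds because $\sin2y$ is odd about each node and the limit in (ii) is even. The Jacobian in $\alpha$ is diagonally dominant. Hence $\alpha(\beta)$ is unique and smooth, and $\alpha'(\beta)=o(\sqrt h)$. At $\beta=0$, uniqueness and mirror symmetry give $Y_{LM}=Y_{MR}$.

Variation of constants gives
\begin{equation}
\delta\ln Y_{ab}=\int_{y_a}^{y_b}\delta V(y)\,\mathcal G(y)\,dy ,
\label{dY}
\end{equation}
where $\mathcal G(y)=\sup_f|f(y)|^2/Q(f,f)$ is the diagonal Dirichlet Green function of the interval. By (i), $h\|f\|^2\le Q(f,f)$. The potential is bounded below by $-O(h)$, so also $h^2\|f'\|^2=O(Q(f,f))$. From $|f(y)|^2\le\|f\|\|f'\|$ we obtain $\mathcal G=O(h^{-3/2})$. On an inner interval, a triangular trial function of half-width $h$ gives $\mathcal G\ge1/(3h)$ at distances above $h$ from the nodes.

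Along the curve $\alpha(\beta)$, the terms containing $\alpha'$ contribute $o(1)$ to the derivative in Eq.~(\ref{dY}). The function $\sin2y$ is positive on the right inner interval and negative on the left one, with integrals $\pm1$. Therefore
\[
\frac{d}{d\beta}\ln\frac{Y_{MR}}{Y_{LM}}\ge\frac23-o(1).
\]
Also $\|u_L\|/\|u_R\|\to1$. Take $\beta_0=1+3\ln\cot(\pi/4N)$. By Eq.~(\ref{hop}), $J_L/J_R$ then passes through every value $\tan\vartheta_r$, which completes the tuning.

Now keep these parameters and change the coupling $g$ from $g_k$ to $g_{k'}$, with $k'\ne k$. There are three effects.

First, $\partial_gQ(u_M,u_M)$ is of exact order $h^{3/2}\|u_M\|^2$. Thus $|\mathsf H_{MM}|$ becomes of exact order $h^{3/2}$.

Second, the interaction potential has integral $O(h^2)$. By Eq.~(\ref{dY}), $\ln Y_{ab}$ changes by $O(\sqrt h)$, so $J_L$ and $J_R$ change by $o(J)$.

Third, $2d(\pi/4,\pi/2)>0.41>d_0$. By (iii), $\mathsf H_{LL}$ and $\mathsf H_{RR}$ change by $o(J)$.

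Up to $o(J)$ in operator norm, $\mathsf H$ is therefore a direct sum of three-mode Hamiltonians with $v=Je_r$. Cells in configuration $k$ are resonant, and all others have a detuning of order $h^{3/2}$. In a time $\pi/J$ this direct sum reverses the bright amplitude in the resonant cells. It changes outer-well states in the other cells by $O(Jh^{-3/2})=o(1)$.

\subsection{Error of the reduction}

Let $\varphi(t)=\sum_az_a(t)\hat u_a$, where $i\mathsf O\dot z=\mathsf Hz$ and the normalized vector $z(0)$ is supported on the outer wells of one cell. Then $\|\mathsf Hz(0)\|=O(J)$ and $\|\mathsf H\|=O(h^{3/2})$. This evolution conserves the norms of $\varphi$ and of its time derivatives, so
\[
\|\dot\varphi\|=O(J),\qquad\|\ddot\varphi\|=O(Jh^{3/2}).
\]
In particular $(\mathsf O-1)\dot z=o(J)$. For $t\le\pi/J$, $z(t)$ thus follows the direct sum above to within $o(1)$.

To compare with the exact evolution, set $\chi=H_D^{-1}(i\dot\varphi)$. Any test function splits as $f=f_0+f_1$, where $f_0$ vanishes at the nodes and $f_1$ is a combination of the $\hat u_a$. Functions of these two kinds are orthogonal with respect to $Q$. Hence
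\[
Q(f,\varphi+\chi)=Q(f_1,\varphi)+Q(f_0,\chi)=\langle f|i\dot\varphi\rangle .
\]
This says that $H(\varphi+\chi)=i\dot\varphi$, or $(i\partial_t-H)(\varphi+\chi)=i\dot\chi$. Using $H_D\ge h$, we obtain for $t\le\pi/J$
\begin{equation}
\|e^{-iHt}\varphi(0)-\varphi(t)\|\le\frac{2\|\dot\varphi\|+t\|\ddot\varphi\|}{h}=O(\sqrt h).
\end{equation}

The protocol applies, for each $r=1,\dots,N$, the $n$ settings $k=0,\dots,n-1$, each for its own time $\pi/J$. Every cell is resonant exactly once for each $r$, and so undergoes the $N$ reflections of Sec.~\ref{sec-steps}. By (ii), $\hat u_L$ and $\hat u_R$ approach the same harmonic ground states for all settings, so each sudden switch adds an error $o(1)$. There are only $nN$ settings, and the total error is $o(1)$ at all times.

Finally, $\hat u_L$ and $\hat u_R$ have weight $o(1)$ between the tops of the two inner barriers. The middle-well population is therefore at most $p_N+o(1)$. This proves Result 4.

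\begin{thebibliography}{99}

\bibitem{GOD} M. Gajdacz, T. Opatrn\'y, and K. K. Das, Phys. Rev. A \textbf{83}, 033623 (2011).

\bibitem{SAP} K. Eckert \emph{et al.}, Phys. Rev. A \textbf{70}, 023606 (2004); A. D. Greentree \emph{et al.}, Phys. Rev. B \textbf{70}, 235317 (2004); reviewed in R. Menchon-Enrich \emph{et al.}, Rep. Prog. Phys. \textbf{79}, 074401 (2016).

\bibitem{Experiments} S. Taie, T. Ichinose, H. Ozawa, and Y. Takahashi, Nat. Commun. \textbf{11}, 257 (2020); Y. Florshaim \emph{et al.}, arXiv:2305.16228.

\bibitem{Control} X. Chen and J. G. Muga, arXiv:1207.3095; H. Yuan, C. P. Koch, P. Salamon, and D. J. Tannor, Phys. Rev. A \textbf{85}, 033417 (2012); X. Laforgue, G. Dridi, and S. Gu\'erin, arXiv:2209.07631; D. Stefanatos and E. Paspalakis, arXiv:2212.13231.

\bibitem{RV} A. A. Rangelov and N. V. Vitanov, Phys. Rev. A \textbf{85}, 043407 (2012), arXiv:1201.1029.

\bibitem{Sech} N. Rosen and C. Zener, Phys. Rev. \textbf{40}, 502 (1932); S. L. McCall and E. L. Hahn, Phys. Rev. \textbf{183}, 457 (1969).

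\bibitem{Solitons} E. S. Kyoseva, N. V. Vitanov, and B. W. Shore, arXiv:0802.4246; D. E. Rourke and P. G. Morris, Phys. Rev. A \textbf{46}, 3631 (1992).

\bibitem{GG} M. E. Garcia and I. Grigorenko, arXiv:quant-ph/0309197.

\bibitem{BY} A. Belovs and D. Yolcu, arXiv:2301.02003.

\bibitem{Pick} J. A. Ball, I. Gohberg, and L. Rodman, \emph{Interpolation of Rational Matrix Functions} (Birkh\"auser, Basel, 1990). Scalar inequalities for angular derivatives analogous to Eq.~(\ref{sum}) appear in C. C. Cowen and Ch. Pommerenke, J. London Math. Soc. \textbf{26}, 271 (1982).

\bibitem{RS} W. Rudin, Proc. Amer. Math. Soc. \textbf{10}, 855 (1959); S. Boyd, IEEE Trans. Circuits Syst. \textbf{33}, 1018 (1986).

\bibitem{Burgarth} D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum \textbf{6}, 737 (2022).

\bibitem{Cheinet} P. Cheinet \emph{et al.}, Phys. Rev. Lett. \textbf{101}, 090404 (2008).

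\bibitem{Semi} B. Simon, Ann. Inst. H. Poincar\'e A \textbf{38}, 295 (1983); Ann. Math. \textbf{120}, 89 (1984); B. Helffer and J. Sj\"ostrand, Commun. Partial Differ. Equ. \textbf{9}, 337 (1984).

\end{thebibliography}

\end{document}
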